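\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\g{\mathfrak{g}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of the $d_G\delta$-lemma]
{A short proof of the $d_G\delta$-lemma and of canonical equivariant
formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20, 58A12, 55N91}

\begin{abstract}
Let a compact connected Lie group act in a Hamiltonian way on a compact
symplectic manifold with the strong Lefschetz property.  We give a short
proof of the $d_G\delta$-lemma and the canonical equivariant formality
theorem of Lin and Sjamaar.  The proof starts from the Lefschetz property
itself and yields the Merkulov--Guillemin $d\delta$-lemma along the way.
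\end{abstract}

\maketitle

\section{Introduction}

On a symplectic manifold $(M,\omega)$ of dimension $2n$ the exterior
derivative $d$ has a companion $\delta$ of degree $-1$, introduced by
Koszul \cite{Kos}.  Brylinski \cite{Bry} called a form \emph{harmonic} if
it is annihilated by both operators, and asked whether on a compact $M$
every cohomology class is represented by such a form.

The answer is governed by the \emph{strong Lefschetz property}, which
requires multiplication by $[\omega]^k$ to be a bijection
$$
H^{n-k}(M)\longrightarrow H^{n+k}(M)
$$
for $0\le k\le n$.  Mathieu \cite{Mat} and Yan \cite{Yan} showed that
harmonic representatives always exist precisely when this property holds.
Merkulov \cite{Mer} and Guillemin \cite{Gui} went on to derive from it the
\emph{$d\delta$-lemma},
$$
\ker d\cap\im\delta=\im d\delta=\ker\delta\cap\im d.
$$
The detailed proofs in \cite{Cav} and \cite{Ran} proceed through Mathieu's
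theorem, the decomposition into primitive forms, and an induction on the
degree.

Suppose in addition that a compact connected Lie group $G$ acts on $M$
with a moment map $\phi$.  Lin and Sjamaar
\cite[Theorems 3.4 and 3.9]{LS} proved that the $d\delta$-lemma persists
when $d$ is replaced by the differential $d_G$ of the Cartan complex, and
that $H_G(M)$ is \emph{canonically} isomorphic to
$(S\g^*)^G\otimes H(M)$.  This refines, for Lefschetz manifolds, the
formality theorem of Kirwan \cite{Kir} and Ginzburg \cite{Gin}.  Their
proof takes the $d\delta$-lemma as given.  It uses a lemma of Ginzburg on
primitive classes and a comparison of three spectral sequences to obtain
formality, and then feeds the degeneration into a recursion to obtain the
$d_G\delta$-lemma.  The extensions to generalized complex manifolds
\cite{Lin} and to foliations \cite{LY} likewise start from a
non-equivariant lemma of the same type.  Allday \cite{All} constructs
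equivariant extensions in greater generality, but he assumes formality and
uses a Riemannian metric.

In this note we prove both theorems of Lin and Sjamaar without assuming
any of these results.  There are two ideas.  First, the failure of the
$d\delta$-lemma is measured by a graded vector space which the Lefschetz
property forces to be symmetric about two different degrees, and which is
therefore zero.  Second, $d_G$ is a commutator:
$$
d_G=[\delta,\phi-\omega].
$$
What remains is to check that the coexact equivariant forms make up an
acyclic complex.  Both theorems can be read off from this fact, and the
degeneration of the spectral sequence becomes a by-product.  Beyond
Darboux's theorem we use only the finite-dimensional representation theory
of $\mathfrak{sl}_2$ and the basic properties of de Rham cohomology and of
the Cartan model.

Several ingredients are borrowed.  The action of $\mathfrak{sl}_2$ on
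forms was exploited by Mathieu and Yan.  The two auxiliary cohomologies in
Section \ref{section;hodge} and their Lefschetz property are due to Tseng
and Yau \cite{TY}.  Playing a shift in degree against Lefschetz symmetry
is an idea of Deligne \cite{Del}, and the homological reformulations of
lemmas of $d\delta$ type go back to Deligne, Griffiths, Morgan and
Sullivan \cite[\S\S5--6]{DGMS}.  From \cite{LS} we take the Leibniz rule
for $\delta$, of which the commutator formula is a consequence, the
averaging argument, and the complexes that define the canonical
isomorphism.  What we believe to be new is the symmetry argument for
Theorem \ref{theorem;ddelta} and the route from there to the equivariant
theorems.

Section \ref{section;hodge} contains the proof of the $d\delta$-lemma.
Equivariant formality, canonical extensions and the $d_G\delta$-lemma are
treated in Section \ref{section;equivariant}.

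\section{Symplectic Hodge theory and the $d\delta$-lemma}
\label{section;hodge}

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, with
de Rham complex $\Omega$ and cohomology $H(M)$.  Write $L$ for exterior
product with $\omega$ and $\Lambda$ for inner product with the Poisson
two-vector.  In Darboux coordinates, with $X_i=\partial/\partial x_i$ and
$Y_i=\partial/\partial y_i$,
$$
\omega=\sum_idx_i\wedge dy_i,\qquad\Lambda=\sum_i\iota(Y_i)\iota(X_i).
$$
Koszul's operator is $\delta=[\Lambda,d]=\Lambda d-d\Lambda$.  It equals
$\pm{*}d{*}$, where $*$ is the symplectic star operator
\cite[Theorem 2.2.1]{Bry}, but we shall have no use for this description.
Forms in $\ker\delta$ are called \emph{coclosed} and forms in $\im\delta$
\emph{coexact}.  For a function $f$ define the vector field $v_f$ by
$\iota(v_f)\omega=df$.  The following identities are well known.

\begin{lemma}\label{lemma;identities}
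\begin{enumerate}
\item\label{item;sl2}
$[\Lambda,L]=n-j$ on $\Omega^j$.
\item\label{item;relations}
$\delta^2=d\delta+\delta d=0$, $[d,L]=[\delta,\Lambda]=0$, and
$[\delta,L]=-d$.
\item\label{item;leibniz}
$[\delta,f]=-\iota(v_f)$ for every function $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in a Darboux chart.  The commutator of $\iota(Y_i)\iota(X_i)$ with
$L$ multiplies a monomial by $1$, $0$ or $-1$ according as it contains
none, one or both of $dx_i$, $dy_i$.  Summing over $i$ gives
\eqref{item;sl2}.  The relations $[d,L]=0$ and $d\delta+\delta d=0$ follow
from $d\omega=0$ and $d^2=0$.  Since $[\Lambda,dx_i\wedge{}]=\iota(Y_i)$
and $[\Lambda,dy_i\wedge{}]=-\iota(X_i)$, we have
$$
\delta\alpha=\sum_i\bigl(\iota(Y_i)X_i\alpha-\iota(X_i)Y_i\alpha\bigr),
$$
where $X_i$ and $Y_i$ differentiate the coefficients of $\alpha$.  Inner
products anti-commute and partial derivatives commute, so
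$\delta^2=[\delta,\Lambda]=0$.  The same formula gives $[\delta,L]=-d$,
because $\iota(Y_i)\omega=-dx_i$ and $\iota(X_i)\omega=dy_i$, and it gives
\eqref{item;leibniz}, because
$v_f=\sum_i\bigl((Y_if)X_i-(X_if)Y_i\bigr)$.
\end{proof}

Let us say that a graded vector space $V$ with an operator $L$ of degree
$2$ is \emph{Lefschetz} if $L^k\colon V^{n-k}\to V^{n+k}$ is bijective for
all $k\ge0$.  Thus $M$ has the strong Lefschetz property exactly when
$H(M)$ is Lefschetz.

\begin{lemma}\label{lemma;lefschetz}
\begin{enumerate}
\item\label{item;subquotient}
If $V''\subseteq V'$ are graded subspaces of $\Omega$ stable under $L$ and
$\Lambda$, then $V'/V''$ is Lefschetz.
\item\label{item;kernel}
If a linear map between Lefschetz spaces preserves the degree and commutes
with $L$, then its kernel and cokernel are Lefschetz.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma;identities}\eqref{item;sl2} the operators $\Lambda$
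and $L$ make $V=V'/V''$ an $\mathfrak{sl}_2$-module in which $V^j$ has
weight $n-j$.  Each homogeneous $v\in V$ lies in a finite-dimensional
submodule, namely the span of the vectors $L^p\Lambda^qv$.  In a
finite-dimensional module the $k$-th power of the lowering operator maps
weight $k$ bijectively to weight $-k$.  This proves
\eqref{item;subquotient}.  In \eqref{item;kernel} the bijections $L^k$
identify the map in degree $n-k$ with the map in degree $n+k$, and hence
identify their kernels and their cokernels.
\end{proof}

We now apply the lemma to the two cohomologies of Tseng and Yau \cite{TY},
$$
H'=\frac{\ker d\cap\ker\delta}{\im d\delta},\qquad
H''=\frac{\ker d\delta}{\im d+\im\delta}.
$$
The commutators of $L$ and $\Lambda$ with $d$ and $\delta$ lie in the span
of $d$ and $\delta$.  Moreover $[d\delta,L]=-d^2=0$ and
$[\Lambda,d\delta]=\delta^2=0$.  So both numerators and both denominators
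are stable under $L$ and $\Lambda$, and $H'$ and $H''$ are Lefschetz.

\begin{theorem}[$d\delta$-lemma, \cite{Mer,Gui}]\label{theorem;ddelta}
If $M$ has the strong Lefschetz property, then
$\ker d\cap\im\delta=\im d\delta=\ker\delta\cap\im d$.
\end{theorem}

\begin{proof}
The identity of $\Omega$ induces maps $H'\to H(M)\to H''$, which commute
with $L$.  All three spaces are Lefschetz, and therefore so are
\begin{align*}
K&=\ker\bigl(H'\to H(M)\bigr)=(\ker\delta\cap\im d)/\im d\delta,\\
C&=\coker\bigl(H(M)\to H''\bigr)=\ker d\delta/(\ker d+\im\delta).
\end{align*}
Now $d$ maps $\ker d\delta$ onto $\ker\delta\cap\im d$, and $d\gamma$ lies
in $\im d\delta$ if and only if $\gamma$ lies in $\ker d+\im\delta$.  Thus
$d$ induces isomorphisms $C^j\cong K^{j+1}$.  Using $L$ and $d$ in turn we
obtain, for every integer $j$,
$$
C^j\cong C^{2n-j}\cong K^{2n-j+1}\cong K^{j-1}\cong C^{j-2}.
$$
Since $C$ vanishes in negative degrees, $C=0$.  Hence $K=0$, that is,
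$$
d(\ker d\delta)=\ker\delta\cap\im d=\im d\delta.
$$
Finally, let $\delta\gamma$ be closed.  Then $\gamma$ and $\Lambda\gamma$
lie in $\ker d\delta$, so $d\gamma$ and $d\Lambda\gamma$ lie in
$\im d\delta$, and so does $\delta\gamma=\Lambda d\gamma-d\Lambda\gamma$.
This shows $\ker d\cap\im\delta\subseteq\im d\delta$.  The opposite
inclusion holds because $d\delta=-\delta d$.
\end{proof}

\section{Equivariant formality and the $d_G\delta$-lemma}
\label{section;equivariant}

From now on $M$ has the strong Lefschetz property and carries a
Hamiltonian action of a compact connected Lie group $G$.  We denote by
$\iota(\xi)$ inner product with the vector field generated by $\xi\in\g$,
and by $\phi\colon\g\to C^\infty(M)$ an equivariant moment map, so that
$d\phi(\xi)=\iota(\xi)\omega$.

Our notation for the Cartan model is that of \cite{LS}; see \cite{GS} for
background.  The space $\Omega_G=(S\g^*\otimes\Omega)^G$ of equivariant
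polynomial maps $\g\to\Omega$ is a double complex with
$\Omega_G^{ij}=(S^i\g^*\otimes\Omega^{j-i})^G$.  Its differentials are $d$
and $\partial$, where $(\partial\alpha)(\xi)=-\iota(\xi)\alpha(\xi)$, and
$H_G(M)$ is the cohomology of $d_G=d+\partial$.  Evaluation at $0\in\g$
induces a map $p\colon H_G(M)\to H(M)$.  The filtration by polynomial
degree gives a spectral sequence $E$ converging to $H_G(M)$.  As $G$ is
compact and connected, its first term is \cite[Chapter~6]{GS}
\begin{equation}\label{equation;first}
E_1=H(\Omega_G,d)=(S\g^*\otimes H(M))^G=(S\g^*)^G\otimes H(M).
\end{equation}

The operator $\delta$ commutes with $G$, so it acts on $\Omega_G$.  So
does multiplication by the equivariant form $\mu=\phi-\omega$.  (Note the
sign: $\mu$ is not the equivariantly closed form $\omega+\phi$.)

\begin{lemma}\label{lemma;commutator}
On $\Omega_G$ we have $d=[\delta,-\omega]$ and $d_G=[\delta,\mu]$.
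Consequently $d$ and $d_G$ anti-commute with $\delta$ and map $\ker\delta$
into $\im\delta$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma;identities} gives $[\delta,-\omega]=d$ and, with
$f=\phi(\xi)$, also $[\delta,\phi]=\partial$.  If
$D=\delta\nu-\nu\delta$ for some operator $\nu$, then
$D\delta=\delta\nu\delta=-\delta D$, and $D\alpha=\delta(\nu\alpha)$
whenever $\delta\alpha=0$.
\end{proof}

In particular $\delta\Omega_G$ and
$\Omega_{G,\delta}=\ker\delta\cap\Omega_G$ are double subcomplexes of
$\Omega_G$, and both $d$ and $d_G$ induce the zero map on their quotient
$H(\Omega_G,\delta)$.  Let $H_{G,\delta}(M)$ be the $d_G$-cohomology of
$\Omega_{G,\delta}$ and $E_\delta$ its spectral sequence for the
filtration by polynomial degree.

\begin{lemma}\label{lemma;acyclic}
The complex $\delta\Omega_G$ is acyclic with respect to $d$ and with
respect to $d_G$.
\end{lemma}

\begin{proof}
Let $\alpha\in\delta\Omega_G$ and $d\alpha=0$.  Applying Theorem
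\ref{theorem;ddelta} to the coefficients of the polynomial $\alpha$ we get
$\alpha=d\delta\beta$ with $\beta\in S\g^*\otimes\Omega$, and averaging
over $G$ puts $\beta$ in $\Omega_G$.

Next let $\alpha\in\delta\Omega_G$ be nonzero with $d_G\alpha=0$, and let
$\alpha_r\in(S\g^*\otimes\Omega^r)^G$ be its component of highest form
degree.  Then $\alpha_r\in\delta\Omega_G$.  Also $d\alpha_r=0$, this being
the component of $d_G\alpha$ of form degree $r+1$.  By the first paragraph
$\alpha_r=d\delta\beta$ for some $\beta\in\Omega_G$ of form degree $r$.
The form
$$
\alpha-d_G\delta\beta=(\alpha-\alpha_r)-\partial\delta\beta
$$
is again a $d_G$-closed element of $\delta\Omega_G$, and all its
components have form degree less than $r$.  By induction on $r$ we
conclude that $\alpha\in d_G\delta\Omega_G$.
\end{proof}

Let $D$ stand for either $d$ or $d_G$.  We have two short exact sequences
of complexes with differential $D$,
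\begin{gather*}
0\longrightarrow\Omega_{G,\delta}\longrightarrow\Omega_G
\overset{\delta}{\longrightarrow}\delta\Omega_G\longrightarrow0,\\
0\longrightarrow\delta\Omega_G\longrightarrow\Omega_{G,\delta}
\longrightarrow H(\Omega_G,\delta)\longrightarrow0,
\end{gather*}
where in the first one $\delta$ is a chain map up to sign.  Since
$\delta\Omega_G$ is acyclic and $D$ vanishes on $H(\Omega_G,\delta)$, the
long exact sequences give isomorphisms of graded $(S\g^*)^G$-modules
\begin{equation}\label{equation;isomorphisms}
H(\Omega_G,D)\overset{\cong}{\longleftarrow}H(\Omega_{G,\delta},D)
\overset{\cong}{\longrightarrow}H(\Omega_G,\delta).
\end{equation}
The module on the right does not depend on $D$.  For $D=d$ the other two
are $E_1$ and $(E_\delta)_1$, so by \eqref{equation;first} we obtain an
identification
\begin{equation}\label{equation;identification}
(S\g^*)^G\otimes H(M)\cong H(\Omega_G,\delta).
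\end{equation}
Explicitly, the case $D=d$ in polynomial degree zero shows that every
class in $H(M)$ has an invariant harmonic representative $\alpha$, and
\eqref{equation;identification} sends $f\otimes[\alpha]$ to the
$\delta$-homology class of $f\otimes\alpha$.  This is the identification
used in \cite{LS}.

\begin{theorem}[equivariant formality, {\cite[Theorem 3.4]{LS}}]
\label{theorem;formality}
The morphisms
$\Omega_G\leftarrow\Omega_{G,\delta}\rightarrow H(\Omega_G,\delta)$ induce
isomorphisms of $(S\g^*)^G$-modules
$$
H_G(M)\overset{\cong}{\longleftarrow}H_{G,\delta}(M)
\overset{\cong}{\longrightarrow}(S\g^*)^G\otimes H(M).
$$
In particular the Cartan complex is quasi-isomorphic to a complex whose
differential is zero.  Both $E$ and $E_\delta$ degenerate at the first
term.
\end{theorem}

\begin{proof}
The isomorphisms are \eqref{equation;isomorphisms} for $D=d_G$, combined
with \eqref{equation;identification}.  Comparing with the case $D=d$ we
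see that in each total degree the first term and the limit of $E$, and
likewise of $E_\delta$, have the same finite dimension.  A nonzero
differential at the first or any later stage would lower this dimension.
\end{proof}

For $c\in H(M)$ let $s(c)\in H_G(M)$ be the class corresponding to
$1\otimes c$ under these isomorphisms.  No choices enter into this
definition; even the moment map does not appear in it.

\begin{corollary}[{\cite[Corollary 3.5]{LS}}]\label{corollary;section}
The class $s(c)$ is an equivariant extension of $c$, that is,
$p(s(c))=c$.
\end{corollary}

\begin{proof}
Let $\alpha$ be an invariant harmonic representative of $c$.  By
definition $s(c)$ is represented by a $d_G$-closed form
$\alpha+\delta\beta$ with $\beta\in\Omega_G$.  Its value at $0$ is the
closed form $\alpha+\delta\beta(0)$.  So $\delta\beta(0)$ is closed and
coexact, and hence exact by Theorem \ref{theorem;ddelta}.
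\end{proof}

It remains to prove the equivariant version of Theorem
\ref{theorem;ddelta}.

\begin{theorem}[$d_G\delta$-lemma, {\cite[Theorem 3.9]{LS}}]
\label{theorem;dgdelta}
Let $\alpha\in\Omega_G$ satisfy $d_G\alpha=\delta\alpha=0$.  If $\alpha$
lies in $\delta\Omega_G$ or in $d_G\Omega_G$, then $\alpha=d_G\delta\beta$
for some $\beta\in\Omega_G$.
\end{theorem}

\begin{proof}
For $\alpha\in\delta\Omega_G$ this is Lemma \ref{lemma;acyclic}.  Let
$\alpha\in d_G\Omega_G$.  Since $H_{G,\delta}(M)\to H_G(M)$ is injective,
$\alpha=d_G\gamma$ with $\delta\gamma=0$.  Then $\alpha=\delta(\mu\gamma)$
by Lemma \ref{lemma;commutator}, and we are back in the first case.
\end{proof}

\end{document}
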